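\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[equation]{Remarks}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{The exact size of boundary singular sets in non-Dini domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be a non-trivial harmonic function in a $C^1$ domain $D\subset\RR^d$, vanishing on an open part of the boundary, and suppose that the normal to $\partial D$ has modulus of continuity $\theta$. For every non-Dini $\theta$, Kenig and Zhao found examples whose singular set has infinite $\HH^{d-2}$-measure. We show that for every such $\theta$ the singular set can have dimension $d-1$, even when $u$ is $C^1$ up to the boundary. We also determine its largest possible size: for a gauge function $h$, the boundary singular set can have positive $\HH^h$-measure if and only if
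\[ \int_0^1\theta(r)\Big(d-1-\frac{rh'(r)}{h(r)}\Big)\frac{dr}{r}=+\infty. \]
\end{abstract}

\maketitle

\section{Introduction}

This paper answers the following quantitative version of a question that goes back to Bers.
\begin{equation}\tag{Q}\label{Q}
\parbox{0.85\linewidth}{Let $D\subset\RR^d$ be a $C^1$ domain whose normal has a given modulus of continuity $\theta$. Let $u\not\equiv0$ be harmonic in $D$ and vanish on a relatively open set $\Sigma\subset\partial D$. Which Hausdorff measures can charge the set of points of $\Sigma$ where $\nabla u=0$?}
\end{equation}
This set has zero surface measure in $C^{1,1}$ domains \cite{Lin}, convex domains \cite{AEK} and $C^1$-Dini domains \cite{AE,KN}. Tolsa \cite{Tol} proved the same for all $C^1$ domains, and for Lipschitz domains with small constant. Under the Dini condition much more is true: by Kenig and Zhao \cite{KZ1}, the set has locally finite $\HH^{d-2}$-measure. The same authors showed in \cite{KZ2} that this fails for every $\theta$ with
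\begin{equation}\label{nonDini}
\int_0^1\frac{\theta(r)}{r}\,dr=+\infty.
\end{equation}
They constructed a planar $C^1$ domain in which the density of harmonic measure vanishes at a countably infinite set of points, and took products to reach $d\ge3$. These sets still have dimension $d-2$, which leaves a full unit of dimension between the examples and Tolsa's theorem. We close this gap for each $\theta$.

Throughout, $d\geq2$ and $n=d-1$. For $\varphi:\RR^n\to\RR$ let
\[ D_\varphi=\{(x,t)\in\RR^n\times\RR: t>\varphi(x)\}. \]
We identify $\RR^n$ with $\RR^n\times\{0\}$, and for a domain $D$ we write $\Delta_r(p)=\partial D\cap B_r(p)$.

\begin{defn}\label{def:main}
A \emph{modulus} is a non-decreasing function $\theta:(0,\infty)\to(0,\infty)$ such that $\theta(0+)=0$ and $\theta(r)/r$ is non-increasing. We call $D_\varphi$ a \emph{$C^{1,\theta}$ domain} if $\varphi\in C^1(\RR^n)$ has bounded gradient and
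\begin{equation}\label{C1theta}
|\nabla\varphi(x)-\nabla\varphi(y)|\le\theta(|x-y|)\quad\text{for all }x\ne y.
\end{equation}
A pair $(u,\Sigma)$ is \emph{admissible} for $D$ if there is an open set $V\subset\RR^d$ such that $D\cap V$ is connected, $\Sigma=\partial D\cap V$, and $u\not\equiv0$ is harmonic in $D\cap V$ and vanishes continuously on $\Sigma$.

A \emph{gauge} is a continuous non-decreasing function $h:(0,1]\to(0,\infty)$ such that $h(0+)=0$ and $h(r)/r^n$ is non-increasing. The associated Hausdorff measure is denoted by $\HH^h$.
\end{defn}

A gauge is locally Lipschitz, so we may define
\[ \kappa_h(r)=n-\frac{rh'(r)}{h(r)}\in[0,n],\qquad I(\theta,h)=\int_0^1\theta(r)\,\kappa_h(r)\,\frac{dr}{r}. \]
Thus $I(\theta,h)$ is the Dini integral, weighted by the codimension in $\partial D$ that $h$ measures at scale $r$.

\begin{theorem}\label{thm:main}
Let $\theta$ be a modulus satisfying \eqref{nonDini}, and let $h$ be a gauge.

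\emph{(a)} Suppose $I(\theta,h)=+\infty$. Then there are a $C^{1,\theta}$ domain $D=D_\varphi$ and a compact set $K\subset\RR^n\cap\partial D$, which is not $\sigma$-finite for $\HH^h$, such that:
\begin{itemize}
\item[(i)] $\varphi$ has compact support and is $C^\infty$ in $\RR^n\setminus K$;
\item[(ii)] for every admissible $(u,\Sigma)$, the gradient $\nabla u$ extends continuously to $\Sigma$ and vanishes on $K\cap\Sigma$; if $u>0$, it has no other zeros on $\Sigma$;
\item[(iii)] the harmonic measure $\omega$ of $D$, with any pole in $D$, has a continuous Poisson kernel, and
\[ \Big\{p\in\partial D:\lim_{r\to0}\frac{\omega(\Delta_r(p))}{r^{d-1}}=0\Big\}=K. \]
\end{itemize}

\emph{(b)} Suppose $I(\theta,h)<+\infty$. Then for every $C^{1,\theta}$ domain $D$ and every admissible $(u,\Sigma)$, the limit
\begin{equation}\label{hopf}
\lim_{t\to0+}\frac{u(p+te_d)}{t}
\end{equation}
exists and is finite and non-zero at $\HH^h$-almost every $p\in\Sigma$. Moreover, at $\HH^h$-almost every $p\in\partial D$,
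\[ 0<\liminf_{r\to0}\frac{\omega(\Delta_r(p))}{r^{d-1}}\le\limsup_{r\to0}\frac{\omega(\Delta_r(p))}{r^{d-1}}<+\infty. \]
\end{theorem}

\begin{cor}\label{cor}
\emph{(1)} For every modulus $\theta$ satisfying \eqref{nonDini} there is a $C^{1,\theta}$ domain for which \emph{(i)--(iii)} hold with a compact set $K$ of Hausdorff dimension $d-1$.

\emph{(2)} For every gauge $h$ with $h(r)/r^{d-1}\to+\infty$ as $r\to0$, there is a $C^1$ domain for which \emph{(i)--(iii)} hold with a compact set $K$ that is not $\sigma$-finite for $\HH^h$.
\end{cor}

So the largest possible dimension jumps from $d-2$ to $d-1$ as soon as the Dini condition fails. In the class of all $C^1$ domains, no finer Hausdorff measure can replace surface measure in Tolsa's theorem.

\begin{remarks}\label{rem}
\leavevmode
\begin{itemize}
\item For small $r$ let $\theta(r)=(\log\frac1r)^{-\beta}$ and $h(r)=r^{d-1}\exp\big((\log\frac1r)^\gamma\big)$, where $0<\beta,\gamma<1$. The singular set can have positive $\HH^h$-measure exactly when $\gamma\ge\beta$.
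\item In \cite{KZ2} the density of harmonic measure stands in for $\nabla u$, which need not exist on the boundary of a non-Dini domain. In our examples $\nabla u$ is continuous, so $K$ is a singular set in the classical sense.
\item The set $K$ can be prescribed. Under \eqref{nonDini}, properties (i)--(iii) can be achieved for every non-empty compact porous set $K\subset\RR^n$; see Proposition \ref{prop:K} and the paragraph after its proof.
\item The modulus of an actual gradient is equivalent to a concave function, so it is natural to assume that $\theta(r)/r$ is monotone. In \cite{KZ2}, $\theta$ is only assumed non-decreasing, and the modulus of $\nabla\varphi$ is controlled (from both sides) only at the singular points. For such $\theta$ our proof gives (a) and Corollary \ref{cor}(1), with \eqref{C1theta} holding for $x\in K$ and $y\in\RR^n$.
\item The assertions about $u$ are local. Hence (b) applies to domains that are only locally graphs, and the examples, which are flat outside a compact set, may be replaced by bounded ones.
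\end{itemize}
\end{remarks}

The closest earlier results besides \cite{KZ2} are in the work of Gallegos \cite{Gal}. An example there, credited to Tolsa, shows that no dimension bound below $d-1$ holds in Lipschitz domains with small constant. That domain is a union of cones and is not $C^1$. Gallegos also proves that the set where $u$ changes sign has positive codimension in the boundary, and we use this to reduce (b) to positive functions. In another direction, Torres-Latorre \cite{TL} bounds positive solutions in $C^1$ domains from above and below, at \emph{every} boundary point, by multiples of $t\exp(\pm C\int_t^1\theta(s)\,ds/s)$. Part (b) shows that off an $\HH^h$-null set the growth is exactly linear.

The examples in \cite{KZ2} come from conformal maps. Ours lie in a half-space and touch its boundary along $K$. At such a contact point, the vanishing of the normal derivative is governed by the classical integral test for minimal thinness, due to Beurling, Dahlberg and Burdzy; see \cite{Beu,Dah76,Gar}. We derive the form we need from Wiener's criterion, by the known device of adding two dimensions.

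The main point of the paper is (b). It rests on a John--Nirenberg inequality for $\log(u/t)$ whose constant is \emph{linear} in the oscillation of the normal. This is a quantitative relative of the theorem of Jerison and Kenig \cite{JK2} that the logarithm of the Poisson kernel of a $C^1$ domain is in VMO. In the plane it corresponds to Zygmund's theorem on exponential integrability of conjugate functions \cite{Zyg}. We prove it in all dimensions with a superharmonic function of $\nabla u$, modelled on P.~Stein's proof of the M.~Riesz theorem and on Burkholder's differential subordination \cite{Bur}. The passage from exponential estimates to Hausdorff measures is in the spirit of Makarov's martingale methods \cite{Mak}.

Section \ref{sec:prelim} lists the results we quote. Section \ref{sec:Lip} proves the vanishing criterion and the exponential estimate, both in Lipschitz domains. Section \ref{sec:C1} proves Theorem \ref{thm:main} and Corollary \ref{cor}. An elementary lemma on the choice of scales is left to the appendix.

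\section{Preliminaries}\label{sec:prelim}

When $\varphi$ is understood we write
\[ [x,t]=(x,\varphi(x)+t). \]
A cube $Q\subset\RR^n$ has center $x_Q$, side length $\ell(Q)$ and Lebesgue measure $|Q|$. In the next three lemmas $\varphi$ is $M$-Lipschitz, $D=D_\varphi$, and the constants depend only on $d$ and $M$. For the first two, see \cite{JK1} or \cite[Chapter 1]{Ken}.

\begin{lemma}[Comparison principle]\label{lm:BHP}
There are $C\geq1$ and $\alpha\in(0,1)$ with the following property. If $p\in\partial D$ and $u_1,u_2$ are positive harmonic functions in $D\cap B_R(p)$ that vanish continuously on $\Delta_R(p)$, then
\[ \osc_{D\cap B_r(p)}\log\frac{u_1}{u_2}\le C\Big(\frac rR\Big)^\alpha\qquad\text{for }0<r\le R/C. \]
\end{lemma}

\begin{lemma}\label{lm:CFMS}
Let $G$ and $\omega$ be the Green function and the harmonic measure of $D$ with the same pole. For $p\in\partial D$ and all sufficiently small $r>0$,
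\[ \frac{\omega(\Delta_r(p))}{r^{d-1}}\approx\frac{G(p+re_d)}{r}. \]
\end{lemma}

\begin{lemma}\label{lm:max}
There are $C,\beta>0$ such that for every positive harmonic function $H$ in $D$, every cube $Q$ of side $r$ and every $\lambda>0$,
\[ \Big|\Big\{x\in Q:\sup_{0<t\le r}H[x,t]>\lambda H[x_Q,r]\Big\}\Big|\le C\lambda^{-\beta}|Q|. \]
\end{lemma}

\begin{proof}
For $C_0=C_0(d,M)$ large, the set
\[ \Omega=\{(x,t):|x-x_Q|<2\sqrt n\,r,\ \varphi(x)<t<\varphi(x_Q)+C_0r\} \]
is a bounded starlike Lipschitz domain whose character depends only on $d$ and $M$. Let $\omega_\Omega$ be its harmonic measure with pole $[x_Q,r]$. By Hunt and Wheeden \cite{HW} (see also \cite[\S5]{JK1}), $H$ is represented by a measure of mass $H[x_Q,r]$ on $\partial\Omega$. Moreover, the non-tangential maximal function of $H$ is at most a constant times the Hardy--Littlewood maximal function of that measure with respect to the doubling measure $\omega_\Omega$. Hence the graph over the set in the statement has $\omega_\Omega$-measure at most $C/\lambda$. By Dahlberg's theorem \cite{Dah77}, $\omega_\Omega$ and normalized surface measure are $A_\infty$-equivalent, which gives the lemma.
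\end{proof}

For a compact set $F\subset\RR^N$, $N\geq3$, let
\[ \capa F=\inf\Big\{\int|\nabla\xi|^2:\xi\in C_c^\infty(\RR^N),\ \xi\ge1\text{ on }F\Big\}. \]
A closed ball of radius $s$ in $\RR^3$ has capacity $4\pi s$. The next lemma is classical; see \cite[Chapter 7]{AG}.

\begin{lemma}[Wiener's criterion]\label{lm:Wiener}
Let $O\subset\RR^N$ be bounded and open, and let $P\in\partial O$ satisfy
\[ \int_0^1\capa\big(\overline{B_r(P)}\setminus O\big)\,r^{1-N}\,dr=+\infty. \]
Then for each $f\in C(\partial O)$ the Perron solution with data $f$ tends to $f(P)$ at $P$.
\end{lemma}

Finally, we quote the harmonic case of \cite[Theorem 1.1]{Gal}.

\begin{theorem}[Gallegos]\label{thm:Gal}
There are $\tau_0,\epsilon_1>0$, depending only on $d$, with the following property. Let $\Omega$ be a Lipschitz domain and $B$ a ball centered on $\partial\Omega$ such that $\Sigma=B\cap\partial\Omega$ is a Lipschitz graph of slope less than $\tau_0$. Let $u\not\equiv0$ be harmonic in $\Omega$, continuous in $\overline\Omega$ and zero on $\Sigma$. Then there are countably many open balls $B_i$, centered on $\Sigma$, such that $u$ is strictly positive or strictly negative in each $B_i\cap\Omega$, and such that $F\setminus\bigcup_iB_i$ has upper Minkowski dimension at most $d-1-\epsilon_1$ for every compact $F\subset\Sigma$.
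\end{theorem}

\section{Lipschitz domains}\label{sec:Lip}

We begin with the criterion that produces singular points.

\begin{lemma}\label{lm:vanish}
Let $\varphi\ge0$ be $1$-Lipschitz, and let $p=(x_0,0)$ satisfy $\varphi(x_0)=0$ and
\begin{equation}\label{thin}
\int_{|y-x_0|<1}\frac{\varphi(y)}{|y-x_0|^d}\,dy=+\infty.
\end{equation}
Let $u$ be harmonic in $D_\varphi\cap B_R(p)$ and vanish continuously on $\Delta_R(p)$. Then $u(x,t)/t\to0$ as $(x,t)\to p$ in $D_\varphi$.
\end{lemma}

\begin{proof}
Decreasing $R$, we may assume $u$ is bounded. Extended by zero, $|u|$ is subharmonic in the half-ball $B_R(p)\cap\{t>0\}$ and vanishes continuously on its flat side. By the maximum principle there is a constant $A$ with $|u(x,t)|\le At$ in $D_\varphi\cap B_{R/2}(p)$.

In $\RR^{d+2}=\RR^n\times\RR^3$ put $P=(x_0,0)$ and
\[ O=\{(x,z):|z|>\varphi(x)\}\cap B_{R/2}(P),\qquad q(x,z)=\frac{u(x,|z|)}{|z|}. \]
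In $\RR^3$ we have $\Delta_z\big(w(|z|)/|z|\big)=w''(|z|)/|z|$. Hence $q$ and $1/|z|$ are harmonic in $O$, and $|q|\le A$.

Let $f(Y)=2A|Y-P|/R$, and let $H_f$ be the Perron solution in $O$ with data $f$. For $\epsilon>0$, the function $|q|-\epsilon/|z|$ is subharmonic in $O$, and its upper limit at each point of $\partial O$ is at most $f$. Indeed, $f=A$ on the sphere. At the other boundary points, either $z\ne0$ and $q\to0$, or $z=0$ and the function tends to $-\infty$. Letting $\epsilon\to0$ gives $|q|\le H_f$. Since $f(P)=0$, it remains to check Wiener's condition at $P$.

The set $\overline{B_{2r}(P)}\setminus O$ contains $\{(y,z):|y-x_0|\le r,\ |z|\le\varphi(y)\}$. If $\xi\in C_c^\infty(\RR^{d+2})$ is at least $1$ there, then $\int_{\RR^3}|\nabla_z\xi(y,z)|^2dz\ge4\pi\varphi(y)$ whenever $|y-x_0|\le r$. Consequently
\[ \capa\big(\overline{B_{2r}(P)}\setminus O\big)\ge4\pi\int_{|y-x_0|\le r}\varphi(y)\,dy. \]
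By Fubini's theorem and \eqref{thin},
\[ \int_0^1r^{-d-1}\int_{|y-x_0|\le r}\varphi(y)\,dy\,dr=\frac1d\int_{|y-x_0|\le1}\varphi(y)\big(|y-x_0|^{-d}-1\big)\,dy=+\infty. \]
So Lemma \ref{lm:Wiener} applies with $N=d+2$.
\end{proof}

For the rest of this section we consider graphs that are close to a plane:
\begin{equation}\label{flat}
\varphi(x)=a\cdot x+\varphi_0(x),\qquad\varphi_0\text{ bounded and $L$-Lipschitz},\qquad0<L\le L_0:=\frac1{24\gamma},
\end{equation}
where $a\in\RR^n$ and $\gamma=\sqrt{d+1}$. The key fact is that powers of the vertical derivative, with exponents of size $1/L$, are comparable to harmonic functions.

\begin{lemma}\label{lm:key}
Assume \eqref{flat}. There is a positive harmonic function $U$ in $D=D_\varphi$, vanishing continuously on $\partial D$, such that $v=\partial_tU$ and $f=\nabla_xU+av$ satisfy
\begin{equation}\label{cone}
v>0,\qquad|f|\le Lv.
\end{equation}
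Moreover, for each of the two exponents $m=\pm1/(8\gamma L)$ there is a harmonic function $H_m$ in $D$ with
\begin{equation}\label{sandwich}
v^m\le H_m\le2v^m.
\end{equation}
\end{lemma}

\begin{proof}
Since $D$ lies in a half-space, a harmonic function in $D$ that is bounded below and has non-negative boundary values is non-negative. Let $W$ be the bounded harmonic function in $D$ with $W[x,0]=\varphi_0(x)$, and set $U(x,t)=t-a\cdot x-W(x,t)$. Then $U$ vanishes on $\partial D$, is bounded below and is unbounded above. Hence $U>0$.

To prove \eqref{cone} we compare $U$ with its translates, as is standard in free boundary problems. For $\xi\in\RR^n$ let $e=(\xi,a\cdot\xi+L|\xi|)$. For $s>0$ we have $D+se\subset D$, and $U(\cdot+se)-U$ is bounded, harmonic in $D$ and non-negative on $\partial D$. Therefore
\[ 0\le\partial_eU=\xi\cdot f+L|\xi|v\qquad\text{for all }\xi, \]
which means $|f|\le Lv$. In particular $v\ge0$. As $v$ is harmonic and not identically zero, $v>0$.

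Next we claim that
\begin{equation}\label{subord}
|\nabla v|\le\gamma|\nabla f|,\qquad\text{where }|\nabla f|^2=\sum_{i=1}^n|\nabla f_i|^2.
\end{equation}
Let $A$ be the Hessian of $U$, a symmetric matrix of trace zero. Then $\nabla v=Ae_d$ and $\nabla f_i=A\tau_i$, where $\tau_i=e_i+a_ie_d$. Choose an orthonormal basis $\varepsilon_1,\dots,\varepsilon_n,\nu$ of $\RR^d$ such that the $\varepsilon_i$ span the same hyperplane as the $\tau_i$. The Gram matrix of the $\tau_i$ is $\mathrm{Id}+aa^\top\ge\mathrm{Id}$. Hence $\sum\tau_i\tau_i^\top\ge\sum\varepsilon_i\varepsilon_i^\top$, and so $\sum|A\varepsilon_i|^2\le|\nabla f|^2$. By symmetry and the trace condition,
\[ |A\nu|^2=\sum_i(\nu\cdot A\varepsilon_i)^2+\Big(\sum_i\varepsilon_i\cdot A\varepsilon_i\Big)^2\le(1+n)\sum_i|A\varepsilon_i|^2. \]
Thus the squared Hilbert--Schmidt norm of $A$ is at most $(n+2)|\nabla f|^2$, and \eqref{subord} follows.

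Now fix one of the exponents $m$. Then $|m|\ge3$, and \eqref{subord} gives
\begin{equation}\label{lap1}
0\le\Delta(v^m)=m(m-1)v^{m-2}|\nabla v|^2\le2\gamma^2m^2v^{m-2}|\nabla f|^2.
\end{equation}
Since $v$ and the $f_i$ are harmonic,
\begin{multline*}
\Delta(v^{m-2}|f|^2)=(m-2)(m-3)v^{m-4}|f|^2|\nabla v|^2\\
+4(m-2)v^{m-3}\sum_if_i\nabla f_i\cdot\nabla v+2v^{m-2}|\nabla f|^2.
\end{multline*}
The first term on the right is non-negative. By \eqref{cone} and \eqref{subord}, the second is at most $8|m|L\gamma\,v^{m-2}|\nabla f|^2=v^{m-2}|\nabla f|^2$ in absolute value. Hence
\begin{equation}\label{lap2}
\Delta(v^{m-2}|f|^2)\ge v^{m-2}|\nabla f|^2.
\end{equation}
By \eqref{lap1} and \eqref{lap2}, the function
\[ F=v^m-2\gamma^2m^2v^{m-2}|f|^2 \]
is superharmonic. Since $2\gamma^2m^2L^2=1/32$, \eqref{cone} gives $\frac{31}{32}v^m\le F\le v^m$. So the subharmonic function $v^m$ has the superharmonic majorant $2F$. Its least harmonic majorant $H_m$ therefore exists and satisfies $v^m\le H_m\le2F\le2v^m$.
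\end{proof}

\begin{prop}\label{prop:JN}
Assume \eqref{flat} with $|a|\le M$, let $U$ be as in Lemma \ref{lm:key}, and put $g_U(x,t)=\log(U[x,t]/t)$. There are $c,C>0$, depending only on $d$ and $M$, such that
\begin{equation}\label{horizontal}
|g_U(x,t)-g_U(y,t)|\le CL\,\frac{|x-y|}t\qquad\text{for }x,y\in\RR^n,\ t>0,
\end{equation}
and, for every cube $Q$ of side $r$,
\begin{equation}\label{JN}
\frac1{|Q|}\int_Q\exp\Big(\frac cL\osc_{0<t\le r}g_U(x,t)\Big)\,dx\le C.
\end{equation}
\end{prop}

\begin{proof}
The locally Lipschitz function $x\mapsto U[x,t]$ has gradient $f+v\nabla\varphi_0$ almost everywhere, and this has length at most $2Lv$. The point $[x,t]$ is at distance at least $ct$ from $\partial D$, so the gradient estimate for positive harmonic functions gives $v[x,t]\le CU[x,t]/t$. This proves \eqref{horizontal}.

Let $m=1/(8\gamma L)$ and
\[ w(x)=\sup_{0<t\le r}\big|\log v[x,t]-\log v[x_Q,r]\big|. \]
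Suppose $e^{mw(x)}>\lambda$. By \eqref{sandwich}, one of the functions $H=H_{\pm m}$ satisfies $H[x,t]>\frac\lambda2H[x_Q,r]$ for some $t\in(0,r]$. Lemma \ref{lm:max} now gives
\[ |\{x\in Q:e^{mw(x)}>\lambda\}|\le C\lambda^{-\beta}|Q|, \]
and hence $\int_Qe^{\beta mw/2}\le C|Q|$. Finally, $U[x,t]/t=\frac1t\int_0^tv[x,s]\,ds$. Therefore $|g_U(x,t)-\log v[x_Q,r]|\le w(x)$ for $0<t\le r$, and the oscillation in \eqref{JN} is at most $2w(x)$.
\end{proof}

\section{$C^1$ domains}\label{sec:C1}

We first show how to make a given set singular. Let $K\subset\RR^n$ be compact and non-empty, and let $\delta(y)=\dist(y,K)$. Take the Whitney decomposition of $\RR^n\setminus K$ into closed dyadic cubes with disjoint interiors and $\diam Q\le\dist(Q,K)\le4\diam Q$; see \cite[Chapter VI]{Ste}. Then
\begin{equation}\label{Whitney}
\sqrt n\,\ell(Q)\le\delta(y)\le5\sqrt n\,\ell(Q)\qquad\text{for }y\in Q.
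\end{equation}
Let $\mathcal W$ be the family of those cubes with $\ell(Q)\le1$.

\begin{prop}\label{prop:K}
Let $\theta$ be a modulus, and suppose that
\begin{equation}\label{Wsum}
\sum_{Q\in\mathcal W}\theta(\ell(Q))\Big(\frac{\ell(Q)}{\dist(x,Q)}\Big)^d=+\infty\qquad\text{for every }x\in K.
\end{equation}
Then there is a $C^{1,\theta}$ domain $D=D_\varphi$, with $\varphi=0$ on $K$, for which \emph{(i)--(iii)} of Theorem \ref{thm:main} hold.
\end{prop}

\begin{proof}
Fix a non-zero function $\chi\ge0$ in $C_c^\infty((-\frac12,\frac12)^n)$. For a small $\epsilon>0$ define
\[ \varphi=\sum_{Q\in\mathcal W}\varphi_Q,\qquad\varphi_Q(y)=\epsilon\,\ell(Q)\,\theta(\ell(Q))\,\chi\Big(\frac{y-x_Q}{\ell(Q)}\Big). \]
The summands have disjoint supports, and
\[ |\nabla\varphi_Q|\le C\epsilon\,\theta(\ell(Q)),\qquad|\nabla^2\varphi_Q|\le C\epsilon\,\theta(\ell(Q))/\ell(Q). \]
Since $\theta(0+)=0$, the series converges in $C^1$. It is locally finite off $K$. Thus $\varphi$ is a non-negative $C^1$ function satisfying (i), with $\varphi=0$ and $\nabla\varphi=0$ on $K$. By \eqref{Whitney},
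\begin{equation}\label{hess}
|\nabla^2\varphi|\le C/\delta\qquad\text{in }\RR^n\setminus K.
\end{equation}
The two monotonicity properties of $\theta$ give
\[ |\nabla\varphi_Q(x)-\nabla\varphi_Q(y)|\le C\epsilon\,\theta(\ell(Q))\min\Big\{1,\frac{|x-y|}{\ell(Q)}\Big\}\le C\epsilon\,\theta(|x-y|). \]
For given $x$ and $y$, at most two cubes contribute. So if $\epsilon$ is small, then \eqref{C1theta} holds and $\varphi$ is $1$-Lipschitz. This is the only use of the monotonicity of $\theta(r)/r$. It is not needed when $x\in K$, because then $|x-y|\ge\ell(Q)$ for $y\in Q$. This justifies the fourth item of Remarks \ref{rem}.

For $x\in K$ and $y\in Q$ we have $|y-x|\le2\dist(x,Q)$. Hence
\[ \int_Q\frac{\varphi(y)}{|y-x|^d}\,dy\ge c\epsilon\,\theta(\ell(Q))\Big(\frac{\ell(Q)}{\dist(x,Q)}\Big)^d. \]
Since $\varphi$ is bounded and $d>n$, the region $|y-x|\ge1$ makes a finite contribution to the sum of these integrals. So \eqref{Wsum} implies \eqref{thin} at every point of $K$.

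We now prove (ii). Near a point of $\Sigma\setminus K$ the boundary is smooth. There $u$ is smooth up to the boundary, and if $u>0$ then $\nabla u\ne0$ by Hopf's lemma. It remains to show that $\nabla u(X)\to0$ as $X\to p\in K\cap\Sigma$ in $D$.

Let $\rho=\dist(X,K)\le|X-p|$. Every point of $D\cap B_\rho(X)$ has last coordinate at most $2\rho$ and lies within $2|X-p|$ of $p$. By Lemma \ref{lm:vanish},
\[ \rho^{-1}\sup_{D\cap B_\rho(X)}|u|\to0\qquad\text{as }X\to p. \]
So it is enough to check that
\begin{equation}\label{grad}
|\nabla u(X)|\le C\rho^{-1}\sup_{D\cap B_\rho(X)}|u|.
\end{equation}
If $\dist(X,\partial D)\ge\rho/100$, this is the interior gradient estimate. Otherwise let $Y=(y,\varphi(y))$ be a boundary point nearest to $X$. Then
\[ \tfrac{99}{100}\rho\le\dist(Y,K)\le\delta(y)+\varphi(y)\le2\delta(y), \]
so $\delta\ge\rho/5$ on the ball of radius $\rho/4$ about $y$. By \eqref{hess}, after a dilation by $1/\rho$, the set $\Delta_{\rho/4}(Y)$ is a $C^2$ graph with uniform bounds. The boundary gradient estimate in $D\cap B_{\rho/4}(Y)$ (see \cite[Corollary 8.36]{GT}) gives \eqref{grad}.

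For (iii), apply (ii) to the Green function $G$ away from its pole. Then $|\nabla G|$ is continuous on $\partial D$ and vanishes exactly on $K$. Let $\sigma$ be surface measure. The ratio $\omega(\Delta_r(p))/\sigma(\Delta_r(p))$ tends to $|\nabla G(p)|$ at every $p\in\partial D$. This is classical at smooth points, and on $K$ it follows from Lemmas \ref{lm:CFMS} and \ref{lm:vanish}. Since $\omega\ll\sigma$ by \cite{Dah77}, the Poisson kernel is $|\nabla G|$, and (iii) follows.
\end{proof}

Here is a convenient way to verify \eqref{Wsum}. Let $1\geq r_0>r_1>\cdots$ satisfy $r_{j+1}\le r_j/4$ and $\sum\theta(r_j)=+\infty$. Suppose there is $c>0$ such that for all $x\in K$ and all $j$ there is a point $y_j$ with
\begin{equation}\label{holes}
|y_j-x|\le\sqrt n\,r_j,\qquad\delta(y_j)\ge cr_j.
\end{equation}
By \eqref{Whitney}, a Whitney cube $Q_j\ni y_j$ satisfies $cr_j/(5\sqrt n)\le\ell(Q_j)\le r_j$. Choose an integer $k\geq 0$ with $4^{-k}\le c/(5\sqrt n)$. The term of $Q_j$ in \eqref{Wsum} is at least a constant times $\theta(r_{j+k})$, and each cube arises from at most $k+1$ indices $j$. Hence \eqref{Wsum} holds. A set is porous precisely when \eqref{holes} holds with $r_j=4^{-j}$, so this proves the third item of Remarks \ref{rem}.

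\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Lemma \ref{lm:scales} provides integer powers $r_j$ of $2$ with $r_0=1$ and
\[ r_{j+1}\le r_j/4,\qquad\sum\theta(r_j)=+\infty,\qquad h(r_j)\ge c\,4^{nj}r_j^n. \]
Let $\mathcal G_0=\{[0,1]^n\}$. For $Q\in\mathcal G_j$, the concentric cube $\frac12Q$ is tiled by closed dyadic cubes of side $r_{j+1}$. Let $\mathcal G_{j+1}$ consist of all these tiles. The union $K_j$ of the cubes of $\mathcal G_j$ has measure $2^{-nj}$. Put $K=\bigcap_jK_j$.

Given $x\in K$, let $y_j$ be a vertex of a cube of $\mathcal G_j$ containing $x$. Since $K\subset\bigcup_{Q\in\mathcal G_j}\frac12Q$ and $y_j\in r_j\mathbb Z^n$, condition \eqref{holes} holds with $c=1/4$. So Proposition \ref{prop:K} applies to $K$.

It remains to estimate the size of $K$. Let $\mu$ be a weak limit of the probability measures $\mu_k=2^{nk}\mathbf 1_{K_k}\,dx$. It is a probability measure on $K$. For $k\ge j$, each cube of $\mathcal G_j$ has $\mu_k$-measure $2^{nj}r_j^n$. An open ball $B$ of radius $r\in(r_{j+1},r_j]$ meets at most $C(r/r_{j+1})^n$ cubes of $\mathcal G_{j+1}$, so $\mu(B)\le C2^{nj}r^n$. On the other hand, $h(r)/r^n\ge h(r_j)/r_j^n\ge c\,4^{nj}$. Therefore
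\[ \mu(B)\le C2^{-nj}h(r). \]
The factor $2^{-nj}$ tends to zero with $r$, so $\mu$ vanishes on every set of finite $\HH^h$-measure. Hence $K$ is not a countable union of such sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Let $D=D_\varphi$ and $M=\|\nabla\varphi\|_\infty$. Lemma \ref{lm:scales} provides integer powers $r_j$ of $2$ with $r_0=1$ and
\begin{equation}\label{scalesb}
r_{j+1}\le r_j/4,\qquad\sum\theta(r_j)<+\infty,\qquad h(r_j)\le C4^{nj}r_j^n.
\end{equation}
Let $\alpha$ be the exponent in Lemma \ref{lm:BHP} for Lipschitz constant $M+1$, and set
\[ R_j=r_{\lfloor j/2\rfloor},\qquad L_j=\theta(R_j)+2^{-\alpha j}. \]
Then $r_j/R_j\le2^{-j}$, and the sequence $L_j$ is non-increasing and summable. Let $\mathcal D_j$ be the family of half-open dyadic cubes of side $r_j$.

In Steps 1--3 we assume that $u>0$ in $D\cap B_R(p_0)$, where $p_0=[x_0,0]\in\Sigma$ and $B_R(p_0)\subset V$. We prove the assertion about \eqref{hopf} in a neighborhood of $p_0$. Let $j_0$ be large, and let $Q_0\in\mathcal D_{j_0}$ be a cube whose closure contains $x_0$. These finitely many cubes cover a neighborhood of $x_0$, so it suffices to work over $Q_0$. Put
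\[ g(x,t)=\log\frac{u[x,t]}t. \]
For $j\ge j_0$ define a function $b_j$ on $Q_0$, constant on each cube $Q'\in\mathcal D_{j+1}$, by
\[ b_j|_{Q'}=\sup_{y\in Q'}\ \osc_{r_{j+1}\le t\le r_j}g(y,t). \]
If $\sum_jb_j(x)<+\infty$, then $g(x,t)$ has a finite limit as $t\to0$. This is the desired conclusion at the point $[x,0]$.

\medskip
\emph{Step 1: one generation.} We claim that there are $c_1>0$ and $C_1\geq1$, depending only on $d$ and $M$, such that
\begin{equation}\label{onegen}
\frac1{|Q|}\int_Qe^{c_1b_j/L_j}\,dx\le C_1\qquad\text{for }j\ge j_0,\ Q\in\mathcal D_j,\ Q\subset Q_0.
\end{equation}
Let $a=\nabla\varphi(x_Q)$, and let $\pi$ be the nearest point projection onto the ball $\{|x-x_Q|\le R_j\}$. Define
\[ \tilde\varphi(x)=a\cdot x+\varphi_0(x),\qquad\varphi_0(x)=\varphi(\pi x)-a\cdot\pi x. \]
On that ball $\tilde\varphi=\varphi$ and $|\nabla\varphi-a|\le\theta(R_j)$. Hence $\varphi_0$ is bounded and $L_j$-Lipschitz. If $j_0$ is large, then $L_j\le L_0$, and $\tilde\varphi$ satisfies \eqref{flat} with $L=L_j$. Let $U$ be the function given by Lemma \ref{lm:key} in $D_{\tilde\varphi}$.

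The domains $D$ and $D_{\tilde\varphi}$ coincide in $B_{R_j}([x_Q,0])$, and this ball lies in $B_R(p_0)$ if $j_0$ is large. The points $[y,t]$ with $y\in Q$ and $0<t\le r_j$ are within $Cr_j\le C2^{-j}R_j$ of its center. For $j_0$ large, Lemma \ref{lm:BHP} applied to $u$ and $U$ gives
\[ \osc_{Q\times(0,r_j]}(g-g_U)\le C2^{-\alpha j}\le CL_j. \]
If $x,y$ lie in the same cube of $\mathcal D_{j+1}$ and $t\ge r_{j+1}$, then $|g_U(x,t)-g_U(y,t)|\le CL_j$ by \eqref{horizontal}. Together these estimates give
\[ b_j(x)\le\osc_{0<t\le r_j}g_U(x,t)+CL_j\qquad\text{for }x\in Q. \]
Now \eqref{onegen} follows from \eqref{JN}.

\medskip
\emph{Step 2: the exceptional set.} Let $T_{j_0}=0$ and $T_j=\sum_{i=j_0}^{j-1}b_i/L_i$. The function $T_j$ is constant on the cubes of $\mathcal D_j$. So \eqref{onegen} gives $\int_{Q_0}e^{c_1T_{j+1}}\le C_1\int_{Q_0}e^{c_1T_j}$, and by induction $\int_{Q_0}e^{c_1T_j}\le C_1^j$. Choose $A$ with $C_1e^{-c_1A}=8^{-n}$, and let
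\[ E_j=\{x\in Q_0:T_j(x)>Aj\}. \]
By Chebyshev's inequality, $|E_j|\le8^{-nj}$. Hence $E_j$ is a union of at most $8^{-nj}r_j^{-n}$ cubes of $\mathcal D_j$. The graph over each of them has diameter at most $Cr_j$. Since $h(\lambda r)\le\lambda^nh(r)$ for $\lambda\ge1$, \eqref{scalesb} shows that the sum of $h(\diam)$ over these pieces is at most
\[ C\,8^{-nj}r_j^{-n}h(r_j)\le C2^{-nj}. \]
This is summable in $j$. Therefore the graph over $E=\limsup_jE_j$ has zero $\HH^h$-measure.

\medskip
\emph{Step 3: summation by parts.} Let $x\in Q_0\setminus E$. There is $A_x<+\infty$ with $T_j(x)\le A_xj$ for all $j\ge j_0$. Since $L_j$ is non-increasing, for $J>j_0$ we have
\begin{align*}
\sum_{j=j_0}^Jb_j(x)&=L_JT_{J+1}(x)+\sum_{j=j_0+1}^J(L_{j-1}-L_j)T_j(x)\\
&\le A_x\Big((J+1)L_J+\sum_{j=j_0+1}^Jj(L_{j-1}-L_j)\Big)\\
&=A_x\Big((j_0+1)L_{j_0}+\sum_{j=j_0+1}^JL_j\Big).
\end{align*}
The right side is bounded independently of $J$, so $\sum_jb_j(x)<+\infty$.

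The same argument applies to $-u$. By a countable covering, the limit \eqref{hopf} is therefore finite and non-zero at $\HH^h$-almost every point of $\Sigma$ near which $u$ has a constant strict sign. Taking $u$ to be the Green function and using Lemma \ref{lm:CFMS}, we obtain the assertion about $\omega$.

\medskip
\emph{Step 4: changes of sign.} Near each of its points, $\Sigma$ is after a rotation a graph of slope less than $\tau_0$. By analyticity, $u$ does not vanish on any open subset of $D\cap V$. So Theorem \ref{thm:Gal} applies in small Lipschitz subdomains of $D\cap V$. It shows that the remaining points of $\Sigma$ lie in a countable union of bounded sets $Z$, each of upper Minkowski dimension at most $n-\epsilon_1$.

Let $\epsilon=\epsilon_1/2$. For large $j$, such a set $Z$ is covered by at most $r_j^{\epsilon-n}$ sets of diameter at most $r_j$. By \eqref{scalesb},
\[ \HH^h(Z)\le\liminf_{j\to\infty}r_j^{\epsilon-n}h(r_j)\le C\liminf_{j\to\infty}4^{nj}r_j^\epsilon. \]
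If the last lower limit were positive, there would be an integer $k$ with $r_j\ge2^{-kj}$ for all $j\ge1$. Then $\sum_{j\ge1}\theta(2^{-kj})\le\sum_j\theta(r_j)<+\infty$, which contradicts \eqref{nonDini}. Hence $\HH^h(Z)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) Define
\[ \kappa(r)=\Big(1+\int_r^1\frac{\theta(s)}s\,ds\Big)^{-1},\qquad h(r)=r^n\exp\Big(\int_r^1\frac{\kappa(s)}s\,ds\Big). \]
Then $0<\kappa\le1$, and $\kappa(0+)=0$ by \eqref{nonDini}. So $h$ is a gauge with $\kappa_h=\kappa$, and for each $s<n$ we have $h(r)\le r^s$ for small $r$. Moreover,
\[ I(\theta,h)=\lim_{r\to0}\log\Big(1+\int_r^1\frac{\theta(s)}s\,ds\Big)=+\infty. \]
The set $K$ from Theorem \ref{thm:main}(a) therefore satisfies $\HH^s(K)>0$ for all $s<n$.

(2) Let $\psi(r)=\log\big(h(r)/(h(1)r^n)\big)$. This function increases from $0$ to $+\infty$ as $r$ decreases from $1$ to $0$, and $\kappa_h(r)=-r\psi'(r)$. The function
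\[ \theta(r)=\sup_{0<s\le1}\frac{\min\{1,r/s\}}{1+\psi(s)} \]
is a modulus, and $\theta\ge1/(1+\psi)$ on $(0,1]$. Hence
\[ I(\theta,h)\ge\int_0^1\frac{-\psi'(r)}{1+\psi(r)}\,dr=+\infty. \]
Since $\kappa_h\le n$, this also gives \eqref{nonDini}, and Theorem \ref{thm:main}(a) applies.
\end{proof}

\appendix
\section{}

\begin{lemma}\label{lm:scales}
Let $\theta>0$ be non-decreasing with $\theta(0+)=0$, and let $h$ be a gauge. There are integer powers $r_j$ of $2$, with $r_0=1$ and $r_{j+1}\le r_j/4$, such that:
\begin{itemize}
\item if $I(\theta,h)=+\infty$, then $\sum\theta(r_j)=+\infty$ and $h(r_j)\ge h(1)4^{nj}r_j^n$;
\item if $I(\theta,h)<+\infty$, then $\sum\theta(r_j)<+\infty$ and $h(r_j)\le C4^{nj}r_j^n$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\psi(r)=\log\big(h(r)/(h(1)r^n)\big)$ and $\Lambda=n\log4$. The two monotonicity properties of $h$ say that
\[ 0\le\psi(s)-\psi(r)\le n\log(r/s)\qquad\text{for }s<r. \]
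Thus $\psi$ is locally Lipschitz, halving $r$ increases $\psi$ by at most $\Lambda/2$, and $I(\theta,h)=\int_0^1\theta(r)|\psi'(r)|\,dr$.

If $\psi$ is bounded, then $I(\theta,h)<+\infty$ and $h(r)\le Cr^n$. In this case any sufficiently fast decreasing sequence will do.

If $\psi$ is unbounded, let $r_j$ be the largest integer power of $2$ in $(0,1]$ with $\psi(r_j)\ge\Lambda j$. Then $r_0=1$ and
\[ \Lambda j\le\psi(r_j)<\Lambda j+\Lambda/2. \]
This gives both bounds for $h(r_j)$. It also gives $\psi(r_j/2)<\Lambda(j+1)$, so $r_{j+1}\le r_j/4$. Finally, $\psi(r_{j+1})-\psi(r_j)$ lies between $\Lambda/2$ and $3\Lambda/2$. Splitting the integral at the points $r_j$, we obtain
\[ \frac\Lambda2\sum_{j\ge1}\theta(r_j)\le I(\theta,h)\le\frac{3\Lambda}2\sum_{j\ge0}\theta(r_j).\qedhere \]
\end{proof}

\end{document}
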